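\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\dd}{{\rm d}}

\begin{document}
\title{MIMO Multichannel Beamforming in Correlated and Non-Gaussian Fading: SER and Outage Using Dimension-Free Eigenvalue Distribution Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper analyzes eigenmode transmission over MIMO channels with an arbitrary line-of-sight (LOS) component and correlated, possibly non-Gaussian, scattering. For correlated Ricean fading, we determine the distribution function of every ordered eigenvalue at every threshold, up to constant rescalings of the threshold and of the LOS power. The formula is elementary, and the constants depend only on the condition number of the correlation. The upper bound extends to a broad class of non-Gaussian laws, including Nakagami fading, through a new comparison inequality for complex algebraic sets. Consequently, the symbol error rate (SER) and outage probability of all these channels are bounded by those of an uncorrelated Ricean channel, with a loss in dB which does not grow with the number of antennas. We also show that the LOS gives an exponential gain on the $k$th eigenmode precisely when the $K$-factor exceeds, up to a constant factor, the sum of the reciprocals of the $k$ largest LOS eigenvalues.
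\end{abstract}

\section{Introduction}

When the channel is known at both ends of a multiple-input multiple-output (MIMO) link, multichannel beamforming (MB) on the channel eigenmodes is the optimal linear strategy for many design criteria \cite{Palomar}. Its performance is governed by the lower tails of the ordered channel eigenvalues.

For uncorrelated Ricean fading, Jin, McKay, Gao and Collings \cite{Jin} obtained the cumulative distribution function (c.d.f.) of each eigenvalue as a sum of determinants, and from it the SER, outage probability and array gain. In \cite{Ordonez}, this approach was extended to Rayleigh channels with Kronecker correlation. Both analyses need an explicit joint eigenvalue probability density function (p.d.f.), which is not available under general correlation or non-Gaussian fading. Moreover, the determinants do not readily show which eigenmodes benefit from a given LOS matrix, or by how much. In \cite{Jin} this was made explicit for the strongest eigenmode at low outage levels.

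The same questions arise in random matrix theory. Sharp tail estimates for square zero-mean Gaussian matrices were given in \cite{Szarek}, and bounds which hold uniformly in the mean in \cite{SST,Banks}. Non-Gaussian matrices were considered in \cite{Nguyen,Tikh,ErdosJi}. Under a bounded-density assumption alone, the bounds of \cite{ErdosJi} are optimal up to logarithmic factors for any fixed number of the smallest singular values. The problem of capturing the dependence on the mean was posed in \cite[Problem 3]{TikhICM}. It was recently solved in \cite{Hu} for the \emph{expected smallest} singular value of a real square matrix with i.i.d.\ Gaussian noise. The sum of the reciprocal eigenvalues of the mean appears there as a threshold.

In this paper we characterize the \emph{entire lower tail} of \emph{every} ordered eigenvalue of a complex Gaussian matrix, for all array sizes and all means. The correlation need not have Kronecker or any other structure, and enters only through its condition number. The upper bound is also proved for non-Gaussian scattering. In addition, we give a mean-independent bound under bounded densities alone, which removes the logarithms from the complex case of \cite{ErdosJi} and is optimal for every index.

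We also derive first-order expansions. Their leading coefficient is the integral of the channel p.d.f.\ over the set of low-rank matrices. Our main tool compares such integrals under different fading laws, at a cost which depends only on the codimension of the set. It builds on the monotonicity of the directional and generalized Lelong numbers of Kiselman and Demailly \cite{Kiselman,Demailly}.

\section{System Model}

Let $s$ and $t$ be the smaller and larger of the two antenna numbers, and let $d=t-s$. Transposing if necessary, we write the channel as
\begin{equation}
\bH=\bM+\bX\in\mathbb{C}^{s\times t},\qquad \bM=\sqrt K\,\bar{\bH},
\end{equation}
where $\bM$ is the deterministic LOS component and $\bX$ is the scattered component. Let $\phi_j(\bA)$ denote the $j$th largest eigenvalue of $\bA\bA^\dagger$, and define
\begin{equation}
\phi_j=\phi_j(\bH),\qquad \lambda_j=\phi_j(\bM),\qquad F_k(x)=\Pr(\phi_k\le x).
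\end{equation}
The $k$th MB subchannel has signal to noise ratio (SNR) $\rho_k\phi_k$, where $\rho_k$ is fixed and includes the allocated power and any channel normalization. We write
\begin{equation}
s_k=s-k+1,\qquad t_k=t-k+1,\qquad q=s_kt_k .
\end{equation}

Fix $\kappa\ge1$. We call $\bX$ \emph{admissible} if ${\rm vec}(\bX)=\bB\xi$, where $\bB$ is square with $\bI\preceq\bB\bB^\dagger\preceq\kappa\bI$, and $\xi$ has independent circularly symmetric entries. Each power $|\xi_i|^2$ must have a continuous p.d.f.\ $p_i$ on $[0,\infty)$ such that
\begin{equation}\label{adm}
p_i(u)\le \bar P_i(u)\le e^{1-u/\kappa},\qquad \bar P_i(u)=\Pr(|\xi_i|^2>u).
\end{equation}
Thus the power has an exponential tail, and a bounded hazard rate $p_i/\bar P_i$ whose bound is scaled to one. We call $\bX$ \emph{regular} if also $p_i\ge \bar P_i/\kappa$.

Correlated Ricean fading is the regular case in which
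\begin{equation}\label{rice}
{\rm vec}(\bX)\sim\mathcal{CN}(0,\bR),\qquad \bI\preceq\bR\preceq\kappa\bI .
\end{equation}
Nakagami-$m$ entries, with $|\xi_i|^2\sim{\rm Gamma}(m,1)$, are admissible for $1\le m\le\kappa-1$.

Throughout, $\bG$ denotes a matrix or vector of i.i.d.\ $\mathcal{CN}(0,1)$ entries, independent of everything else. The constants $C,C_1,C_2,\ldots\ge1$ depend only on $\kappa$, and $C$ may change from line to line.

\section{New Statistical Properties of the Ordered Eigenvalues}

\subsection{New Non-Asymptotic Ordered Eigenvalue Distribution Results}

All proofs are given in the appendices. First consider a bound which ignores the mean and needs no moments or symmetry.

\begin{theorem}\label{t1}
If the entries of $\bH$ are independent, with p.d.f.s bounded by $1/\pi$, then for all $k$ and $x>0$,
\begin{equation}
F_k(x)\le\left(e^3\,t\,x/t_k^2\right)^{q}.
\end{equation}
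\end{theorem}
\begin{IEEEproof} See Appendix \ref{a1}. \end{IEEEproof}

Rayleigh fading attains this bound up to the value of the constant (Lemma \ref{ray}).

Now consider the effect of the mean. With $\lambda=(\lambda_1,\ldots,\lambda_s)$ and $1/0=\infty$, define
\begin{equation}
L(\lambda)=\max\Big\{0\le\ell\le s:\ \sum_{i\le\ell}\frac1{\lambda_i}\le1\Big\}
\end{equation}
and
\begin{equation}\label{Phi}
\Phi_k(x;\lambda)=
\begin{cases}
\min\big\{1,\ (t-L(\lambda))\,x/t_k^2\big\}^{q}, & k>L(\lambda),\\[1mm]
\min\{1,\ x/t_k\}^{q}\,\exp\big(-\sum_{j\ge k}(\lambda_j-x)_+\big), & k\le L(\lambda).
\end{cases}
\end{equation}
This function is nondecreasing in $x$, and does not increase when $\lambda$ is scaled up. The next two theorems form the main result of the paper.

\begin{theorem}\label{t2}
If $\bX$ is admissible, then for all $s,t,k,\bM$ and $x>0$,
\begin{equation}
F_k(x)\le\Phi_k(Cx;\lambda/C).
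\end{equation}
\end{theorem}
\begin{IEEEproof} See Appendix \ref{a2}. \end{IEEEproof}

\begin{theorem}\label{t3}
For the correlated Ricean channel (\ref{rice}), and for all $s,t,k,\bM$ and $x>0$,
\begin{equation}
\tfrac18\,\Phi_k(x/C;C\lambda)\le F_k(x)\le\Phi_k(Cx;\lambda/C).
\end{equation}
\end{theorem}
\begin{IEEEproof} See Appendix \ref{a3}. \end{IEEEproof}

Up to the rescalings, the $L=L(\lambda)$ strongest eigenmodes are therefore protected by the LOS, while the others behave like those of an $(s-L)\times(t-L)$ Rayleigh channel.

\textit{Remark:} By conditioning, Theorem \ref{t3} also holds when $\bR$ in (\ref{rice}) is random, as under bounded shadowing. Its lower bound cannot hold for all admissible laws, since Nakagami fading with $m>1$ and $\bM=0$ has $F_1(x)=o(x^{st})$. For general regular laws we prove a matching lower bound only to first order. Note also that rescaling $\lambda$ hides the fine behavior near the threshold, which \cite{Hu} resolves for the expected smallest singular value.

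\subsection{New Asymptotic Ordered Eigenvalue Distribution Results}

Let $\cW\subset\mathbb{C}^N$ be an algebraic set of pure complex codimension $q$. For a random vector $\bZ$ with continuous p.d.f.\ $f$, define
\begin{equation}
J_{\cW}(\bZ)=\pi^q\int_{\cW}f\,\dd{\rm vol}.
\end{equation}
We write $J=J_{\cV}$ for the set $\cV$ of $s\times t$ matrices of rank less than $k$, whose codimension is $s_kt_k$. Also define
\begin{equation}\label{bk}
b_k=\prod_{i=0}^{s_k-1}\frac{i!}{(t_k+i)!},\qquad\text{so that}\quad (2t_k)^{-q}\le b_k\le(e/t_k)^q .
\end{equation}

\begin{theorem}\label{t4}
If $\bX$ is admissible, then $F_k(x)=b_kJ(\bH)x^q+o(x^q)$ as $x\to0$, and
\begin{equation}\label{deg}
J(\bH)\le\deg\cV=\prod_{i=0}^{s_k-1}\frac{(t+i)!\,i!}{(k-1+i)!\,(t_k+i)!},
\end{equation}
with equality for $\bH=\bG$. If $\bX$ is regular, then
\begin{equation}\label{Ups}
C^{-q}\,\Upsilon_k(C\lambda)\le J(\bH)\le C^q\,\Upsilon_k(\lambda/C),
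\end{equation}
where $\Upsilon_k(\lambda)=((t-L(\lambda))/t_k)^q$ for $k>L(\lambda)$, and $\Upsilon_k(\lambda)=\exp(-\sum_{j\ge k}\lambda_j)$ otherwise.
\end{theorem}
\begin{IEEEproof} See Appendix \ref{a4}. \end{IEEEproof}

\section{Performance Analysis of MIMO Multichannel Beamforming}

\subsection{Symbol Error Rate Analysis}

For modulations with conditional SER $\alpha Q(\sqrt{2\beta\rho\phi_k})$, the average SER of the $k$th subchannel is \cite{Jin}
\begin{equation}
{\rm SER}_k(\rho;\bH)=\frac{\alpha\sqrt\beta}{2\sqrt\pi}\int_0^\infty\frac{e^{-\beta u}}{\sqrt u}F_k(u/\rho)\,\dd u .
\end{equation}
Apply Theorem \ref{t2} to $\bH$, and the lower bound of Theorem \ref{t3} to $\bM/C+\bG$. For every admissible channel and every SNR, we obtain
\begin{equation}\label{ser}
{\rm SER}_k(\rho;\bH)\le8\,{\rm SER}_k(\rho/C^2;\bM/C+\bG).
\end{equation}
Under (\ref{rice}) we also have ${\rm SER}_k(\rho;\bH)\ge\frac18{\rm SER}_k(C^2\rho;C\bM+\bG)$. Averaging over the active subchannels gives the same bounds for the global SER. The exact formulas of \cite{Jin} thus control all of these channels, with a loss independent of the array size.

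For regular scattering, Theorem \ref{t4} gives diversity order $q$ and array gain
\begin{equation}
G_a(k)=\beta\left(\frac{\alpha\,\Gamma(q+1/2)\,b_kJ(\bH)}{2\sqrt\pi}\right)^{-1/q}.
\end{equation}
For fixed $\alpha$, this is within a constant factor of $\beta/(s_kJ(\bH)^{1/q})$, which is evaluated by (\ref{Ups}). By (\ref{deg}), i.i.d.\ Rayleigh fading has the worst array gain on every eigenmode under the normalization (\ref{adm}).

\subsection{Outage Probability Analysis}

With $r$ active subchannels of equal power and SNR threshold $\gamma_{\rm th}$, the outage probability is $F_r(\gamma_{\rm th}/\rho)$. It satisfies the analogue of (\ref{ser}). To see the role of the LOS, note that $r\le L(\lambda)$ if and only if
\begin{equation}
K\ge K_r=\sum_{i=1}^r\frac1{\phi_i(\bar{\bH})}.
\end{equation}
Consider the channel (\ref{rice}). For $K<K_r/C$, its outage probability is no better, up to constants, than that of the strongest eigenmode of an $s_r\times t_r$ Rayleigh channel, however large $\lambda_r$ may be. For $K\ge CK_r$, the outage probability at a fixed threshold decays exponentially in $\sum_{j\ge r}\lambda_j$.

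\section{Examples}

The constants have not been optimized, so we illustrate scaling behavior only. Take $s=t=k$, and let $x_*$ be the $10\%$ quantile of $\phi_s$ under (\ref{rice}).

If $\bM$ has rank at most $s/2$, then $x_*$ is of order $1/s$ for every $K$. If $\bar{\bH}\bar{\bH}^\dagger=s\bI$, then $K_s=1$. In this case $x_*$ is of order $1/s$ for $K\le1/C$, and of order $Ks$ for $K\ge C$. A fixed increase of $K$ in dB therefore gains a factor of order $s^2$.

If $\lambda_i=a(s-i+1)$, the threshold occurs at $a$ of order $\ln s$, and above it $x_*$ is of order $a$. Treating $\bX$ as a small perturbation in operator norm would require $a$ of order $s$.

\section{Conclusion}

We have characterized the lower tail of every ordered eigenvalue of correlated Ricean MIMO channels, uniformly in the array size and the LOS matrix, and have shown that the upper bound persists under non-Gaussian fading. The uncorrelated Ricean model is therefore a valid design guide for MB, up to constants, well beyond its own assumptions. A matching lower bound at all thresholds for general regular fading remains open.

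\appendices
\section{Proof of Theorem \ref{t1}}\label{a1}

We use two immediate properties of $J$ throughout. First, $J(\eta\bZ)=\eta^{-2q}J(\bZ)$, since $\cV$ is a cone. Second, for independent $\bY$ and $\bZ$, $J_{\cW}(\bY+\bZ)$ can be computed by fixing $\bY$ and then averaging over it. We write
\[
\delta(\bA)^2=\sum_{j\ge k}\phi_j(\bA)
\]
for the squared Frobenius distance from $\bA$ to $\cV$.

\begin{lemma}\label{first}
If $\bH$ has a continuous p.d.f.\ bounded by a multiple of a Gaussian p.d.f., then $F_k(x)/x^q\to b_kJ(\bH)$ as $x\to0$.
\end{lemma}
\begin{IEEEproof}
At a matrix $\bA_0$ of rank $k-1$, the normal space of $\cV$ is $\{\bU\bZ\bV^\dagger:\bZ\in\mathbb{C}^{s_k\times t_k}\}$, where the columns of $\bU$ and $\bV$ are orthonormal bases of the left and right kernels. Almost every matrix is uniquely of the form $\bA_0+\bU\bZ\bV^\dagger$ with $\phi_1(\bZ)<\phi_{k-1}(\bA_0)$. The Jacobian of these coordinates is $\prod_{i<k\le j}(1-\phi_j/\phi_i)^2\le1$. The set $\{\phi_1(\bZ)\le x\}$ has volume $\pi^qb_kx^q$ (the zero-mean, $k=1$ case of \cite[Theorem 4]{Jin}). Algebraic sets have polynomial volume growth, so dominated convergence applies.
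\end{IEEEproof}

Let letters $1,\ldots,s$ arrive as independent Poisson processes of rates $\lambda_1,\ldots,\lambda_s$. Let $N_\downarrow$ be the length of the longest strictly decreasing subsequence of the arrivals in $[0,1]$.

\begin{lemma}\label{mix}
Let $\bH=\bM+\bG$ and $0\le\ell<k$. If $\bG'$ is an $(s-\ell)\times(t-\ell)$ matrix of i.i.d.\ $\mathcal{CN}(0,1)$ entries, then
\begin{equation}
F_k(x)\ge\Pr(N_\downarrow\le\ell)\,\Pr(\phi_{k-\ell}(\bG')\le x).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $f_0(\phi)\propto\prod_{i<j}(\phi_i-\phi_j)^2\prod_i\phi_i^de^{-\phi_i}$ be the joint eigenvalue p.d.f.\ for $\bM=0$. The noncentral p.d.f.\ of \cite{James} is the following mixture over partitions $\nu$ (see also \cite{Assiotis}):
\begin{equation}\label{james}
\sum_\nu\frac{e^{-\sum_i\lambda_i}\dim(\nu)\,\mathsf{s}_\nu(\lambda)}{|\nu|!}\cdot\frac{\mathsf{s}_\nu(\phi)f_0(\phi)}{\int\mathsf{s}_\nu f_0},
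\end{equation}
where $\mathsf{s}_\nu$ is the Schur polynomial. The weights are the law of the Robinson--Schensted shape of the arrival word, and this shape has $N_\downarrow$ rows \cite[Ch.~7]{Stanley}.

As a function of $\bW=\bH\bH^\dagger$, $\mathsf{s}_\nu$ is proportional to the average over unitary conjugations of $\prod_i(\det\bW_{[i]})^{\nu_i-\nu_{i+1}}$, where $\bW_{[i]}$ is the leading $i\times i$ block \cite[Ch.~XI]{FK}. Component $\nu$ is therefore the eigenvalue law of $\bG$ reweighted by this product.

If $\nu$ has at most $\ell$ rows, the product involves only the first $\ell$ rows of $\bG$. Projecting the other rows onto the orthogonal complement of these gives a copy of $\bG'$. The projection changes the matrix by rank at most $\ell$, so $\phi_k\le\phi_{k-\ell}(\bG')$.
\end{IEEEproof}

If the letters $k,\ldots,s$ never arrive, then $N_\downarrow\le k-1$. Hence
\begin{equation}\label{noletter}
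\Pr(N_\downarrow\le k-1)\ge e^{-\delta(\bM)^2}.
\end{equation}
Letting $x\to0$ in Lemma \ref{mix} gives $J(\bA+\bG)\ge e^{-\delta(\bA)^2}$ for every fixed $\bA$ (compare \cite{Klartag}). We average this over $\bA=\bH/\eta$, and note that $\phi_k\le x$ implies $\delta(\bH)^2\le s_kx$. For \emph{any} random $\bH$ and any $\eta>0$, this yields
\begin{equation}\label{tube}
F_k(x)\le e^{s_kx/\eta^2}\,\eta^{2q}\,J(\bH+\eta\bG).
\end{equation}

We now prove the theorem. Take $\eta^2=x/t_k$ in (\ref{tube}). It suffices to show that $J\le(e^2t/t_k)^q$ whenever the p.d.f.\ $f$ is a product of continuous p.d.f.s bounded by $1/\pi$.

Let $\mathcal{E}\subset\mathbb{C}^s$ be a subspace of codimension $s_k$. Let $c_i$ be the squared length of the projection of the $i$th basis vector onto $\mathcal{E}$, so that $\sum_i(1-c_i)=s_k$. As in \cite{LPP}, apply the geometric Brascamp--Lieb inequality \cite{Barthe} to the functions $f_i(\sqrt{c_i}\,z)^{1/c_i}$. This gives
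\begin{equation}\label{BL}
\int_{\mathcal{E}}\prod_if_i(z_i)\,\dd{\rm vol}\le\prod_ic_i^{-c_i}\pi^{c_i-1}\le(e/\pi)^{s_k}.
\end{equation}

Let $I$ be a set of $t_k$ column indices, and let $\bV_I$ consist of the corresponding rows of the kernel basis $\bV$. Consider the map on $\cV$ which deletes the columns in $I$. Its Jacobian is the determinant of the projection onto these columns compressed to the normal space, namely $|\det\bV_I|^{2s_k}$. On a generic fiber, each deleted column ranges over the span of the remaining $k-1$ columns. The coarea formula and (\ref{BL}) give
\[
\pi^q\int_{\cV}f\,|\det\bV_I|^{2s_k}\,\dd{\rm vol}\le e^q .
\]
By Cauchy--Binet, $\sum_I|\det\bV_I|^2=1$, so $\sum_I|\det\bV_I|^{2s_k}\ge\binom{t}{t_k}^{1-s_k}$. Summing over $I$, we obtain $J\le e^q\binom t{t_k}^{s_k}\le(e^2t/t_k)^q$.

\section{Proof of Theorem \ref{t2}}\label{a2}

\subsection{Comparison of Fading Laws}

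\begin{lemma}\label{comp}
Let $\xi\in\mathbb{C}^N$ be as in (\ref{adm}), and let $\cW$ be any algebraic set of pure codimension $q$. For $\Lambda>e^2\kappa$,
\begin{equation}\label{c1}
J_{\cW}(\xi)\le\left(\frac{\Lambda\ln\Lambda}{\ln\Lambda-\ln(e^2\kappa)}\right)^{q}J_{\cW}(\sqrt\Lambda\,\bG).
\end{equation}
In the regular case, also
\begin{equation}\label{c2}
J_{\cW}(\xi)\ge\big(e\kappa\ln(e\kappa)\big)^{-q}J_{\cW}(\bG/\sqrt e).
\end{equation}
\end{lemma}
\begin{IEEEproof}
At a smooth point $v$ of $\cW$, let $\sum_In_I(v)\,\dd z_I$ be the wedge product of an orthonormal basis of conormal $(1,0)$-covectors. We regard $n_I$ as antisymmetric in the $q$-tuple $I$. With $\gamma_\eta$ the p.d.f.\ of $\eta\bG$, put
\[
\theta_{I,I'}(z)=\pi^q\int_{\cW}\gamma_\eta(z-v)\,n_I(v)\overline{n_{I'}(v)}\,\dd{\rm vol}(v).
\]
These functions form a positive semidefinite matrix. They are smooth, and they and their derivatives grow at most polynomially. Up to a constant, they are the coefficients of the smoothed current of integration over $\cW$, which is closed by Lelong's theorem \cite[Ch.~III]{Demailly}. Writing $\partial_j=\partial/\partial z_j$, closedness gives
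\begin{equation}\label{closed}
\partial_j\theta_{I,I}=\sum_{i\in I}\partial_i\theta_{(I\setminus i,\,j),(I\setminus i,\,i)},\qquad j\notin I .
\end{equation}

Let $(Z_i(0),a_i)$ be independent pairs with all moments finite. Suppose that $a_i$ is real, and that the phase of $Z_i(0)$ is uniform and independent of $(|Z_i(0)|,a_i)$. For $0\le\tau\le1$ define
\[
Z_i=Z_i(\tau)=Z_i(0)e^{\tau a_i/2},\qquad g_i(z)=\pi^{-1}E\big[a_i\,1\{|z|<|Z_i|\}\big].
\]
In both applications below, all moments of $Z_i(\tau)$ are bounded uniformly in $\tau$. For a smooth function $h$ on $\mathbb{C}$ with polynomially growing derivatives, we then have
\begin{align}
\tfrac{\dd}{\dd\tau}E\,h(Z_i)&=E[a_iZ_i\,\partial h(Z_i)],\label{i1}\\
\tfrac{\dd}{\dd\tau}\textstyle\int hg_i&=E[a_i^2|Z_i|^2h(Z_i)],\label{i2}\\
\textstyle\int(\partial h)g_i&=E[a_i\bar Z_i\,h(Z_i)].\label{i3}
\end{align}
Here (\ref{i1}) holds because $z\partial h$ and $\bar z\bar\partial h$ have equal averages over circles. Equation (\ref{i2}) follows by differentiating the radius of the disc, and (\ref{i3}) is Green's formula on the disc.

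Let $\langle\cdot\rangle_I$ denote integration against $g_i$ in the variables $i\in I$, and expectation over $(Z_j,a_j)$ in the others. Put $\Psi(\tau)=\sum_{|I|=q}\langle\theta_{I,I}\rangle_I$, where the sum is over subsets. By (\ref{i1}) and (\ref{i2}),
\[
\Psi'=\sum_I\Big(\sum_{i\in I}\langle a_i^2|Z_i|^2\theta_{I,I}\rangle_{I\setminus i}+\sum_{j\notin I}\langle a_jZ_j\,\partial_j\theta_{I,I}\rangle_I\Big).
\]
Substituting (\ref{closed}) and using (\ref{i3}), we obtain
\begin{equation}
\Psi'=\sum_{|S|=q-1}\Big\langle\sum_{i,j\notin S}a_jZ_j\,\overline{a_iZ_i}\;\theta_{(S,j),(S,i)}\Big\rangle_S .
\end{equation}
The inner sum is nonnegative. Hence $\Psi$ is nondecreasing provided that all $g_i\ge0$, even if the $a_i$ take both signs.

Next, $E\sum_I\theta_{I,I}(\bZ)=J_{\cW}(\bZ+\eta\bG)$. Let $f_i$ be the p.d.f.\ of $Z_i$. If $g_i\ge cf_i$ for all $i$, it follows that $\Psi\ge c^qJ_{\cW}(\bZ+\eta\bG)$. The reverse inequality holds if $0\le g_i\le cf_i$.

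Now write $|\xi_i|^2=\psi_i(\zeta_i)$, where $\zeta_i$ is standard exponential and $\psi_i$ is the generalized inverse of $-\ln\bar P_i$. By (\ref{adm}), $u\le\psi_i(u)\le\kappa(1+u)$.

For (\ref{c1}), take $Z_i(0)=\xi_i$ and $a_i=\ln(\Lambda\zeta_i/\psi_i(\zeta_i))$, so that $\bZ(1)$ has the law of $\sqrt\Lambda\,\bG$. Since $E[\ln(1+1/\zeta_i)\mid\zeta_i>u]\le E\ln(1+1/\zeta_i)<2$, we have
\[
\ln\Lambda-\ln(e^2\kappa)\le E[a_i\mid\zeta_i>u]\le\ln\Lambda,\qquad u\ge0 .
\]
As $|Z_i(\tau)|$ is nondecreasing in $\zeta_i$, the ratio $\pi g_i(z)/\Pr(|Z_i|>|z|)$ lies in the same interval. In particular $g_i\ge0$. At $\tau=0$ we have $\pi f_i(z)=p_i(|z|^2)\le\bar P_i(|z|^2)$, so $g_i\ge(\ln\Lambda-\ln(e^2\kappa))f_i$. At $\tau=1$ we have $g_i\le(\Lambda\ln\Lambda)f_i$. Using $\Psi(0)\le\Psi(1)$ and letting $\eta\to0$ gives (\ref{c1}).

For (\ref{c2}), take $|Z_i(0)|^2=\zeta_i/e$ and $a_i=\ln(e\psi_i(\zeta_i)/\zeta_i)$. Regularity gives $\psi_i(u)\le\kappa u$, so $1\le a_i\le\ln(e\kappa)$. Then $g_i\ge f_i/e$ at $\tau=0$, and $g_i\le\kappa\ln(e\kappa)f_i$ at $\tau=1$. We conclude as before.
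\end{IEEEproof}

To include correlation, put $\cW'=\bB^{-1}(\cW-\bM)$. The change of variables introduces the determinant of $(\bB^\dagger\bB)^{-1}$ compressed to a $q$-dimensional normal space. Therefore
\begin{equation}\label{lin}
\kappa^{-q}J_{\cW'}(\xi)\le J_{\cW}(\bM+\bB\xi)\le J_{\cW'}(\xi),
\end{equation}
whatever the law of $\xi$. Thus (\ref{c1}) replaces $\bB\xi$ by a constant multiple of $\bB\bG$, at a cost $C^q$. In the eigenbasis of $\bB\bB^\dagger$, the vector $\bB\bG$ has independent regular entries, so (\ref{c1}) applies again. For some $\Lambda_0\ge1$ depending only on $\kappa$, we obtain
\begin{equation}\label{c3}
J_{\cW}(\bM+\bX)\le C^qJ_{\cW}(\bM+\sqrt{\Lambda_0}\,\bG).
\end{equation}

\subsection{The Uncorrelated Ricean Coefficient}

We use Gaussian concentration in the following form. Under (\ref{rice}), a $1$-Lipschitz function of $\bX$ deviates from its mean, or from its median, by $u$ in a given direction with probability at most $e^{-u^2/\kappa}$. Define
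\[
T_y(\bA)=\tr(\bA\bA^\dagger+y\bI)^{-1}.
\]
Since $|\nabla T_y|^2=\sum_i4\phi_i/(\phi_i+y)^4\le T_y/y^2$, the function $\sqrt{T_y}$ is $1/(2y)$-Lipschitz.

\begin{lemma}\label{up}
If $0\le\ell<k$ and $\sum_{i\le\ell}1/\lambda_i\le1/24$, then $J(\bM+\bG)\le(C(t-\ell)/t_k)^q$. If also $\ell=k-1$, then $J(\bM+\bG)\le C^qe^{-\delta(\bM)^2/C}$.
\end{lemma}
\begin{IEEEproof}
Let $\bH=\bM+\bG$, $y=24(t-\ell)$ and $T=T_y(\bH)$.

\emph{Step 1.} Condition on the eigenvalues above $y$. Let $n\le2yT$ be the number of remaining eigenvalues, and let
\[
b=\Big\lceil y+2y\sum_{\phi_i>y}1/\phi_i\Big\rceil\le2y+4yT .
\]
We compare their conditional p.d.f.\ with the Jacobi p.d.f., which is proportional to $\prod_{i<j}(\phi_i-\phi_j)^2\prod_j\phi_j^d(y-\phi_j)^b$ on the ordered points of $[0,y]^n$. By (\ref{james}), the joint p.d.f.\ is $f_0$ times a nondecreasing function. The logarithmic derivative in $\phi_j$ of the ratio of the two p.d.f.s is thus at least
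\[
-1-\sum_{\phi_i>y}\frac2{\phi_i-\phi_j}+\frac b{y-\phi_j}\ge0,
\]
where we used $\phi_i-\phi_j\ge(y-\phi_j)\phi_i/y$. The Jacobi p.d.f.\ is log-supermodular, so nondecreasing functions are positively correlated under it \cite{KR}. Hence the conditional probability of the decreasing event $\{\phi_k\le x\}$ is at most its Jacobi probability.

The Jacobi points are $y$ times the eigenvalues of $(\bW_1+\bW_2)^{-1}\bW_1$, for independent $n\times n$ central Wishart matrices with $n+d$ and $n+b$ degrees of freedom. They are independent of $\bW_1+\bW_2$ \cite[Ch.~3]{Forrester}, whose norm is at most $C(n+d+b)$ with probability at least $1/2$. On this event, each eigenvalue of $\bW_1$ is at most $C(n+d+b)/y$ times the corresponding Jacobi point. Theorem \ref{t1} for $\bW_1$ then bounds the Jacobi probability by $2(Cx(n+d+b)^2/(yt_k^2))^q$. Averaging, letting $x\to0$ and using (\ref{bk}), we obtain
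\begin{equation}\label{jac}
J(\bH)\le(Cy/t_k)^q\,E\big[(1+T)^{2q}\,1\{\phi_k\le y\}\big].
\end{equation}

\emph{Step 2.} We follow the resolvent along a Brownian motion running from $\bM$ to $\bH$ in unit time, as in the method of characteristics \cite{vSW}. Its generator $\Delta=\sum\partial\bar\partial$ satisfies
\[
\Delta\sum_ih(\phi_i)=d\sum_ih'(\phi_i)+\sum_{i,j}\frac{\phi_ih'(\phi_i)-\phi_jh'(\phi_j)}{\phi_i-\phi_j},
\]
with the diagonal terms read as derivatives \cite{KO}. For $m=\sum_i(\phi_i-z)^{-1}$ and $m'=\partial m/\partial z$, this becomes
\begin{equation}\label{burgers}
\Delta m=m^2+(2zm-d)\,m' .
\end{equation}
Take either $z=-y$, or $z=\lambda_se^{-2\tau}/2$ at time $\tau$. In both cases $m$ has drift at most $m^2\le m$ until it reaches $1$. Until then, $e^{-\tau}m$ is a positive local supermartingale and no eigenvalue meets $z$. Therefore
\begin{equation}\label{barrier}
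\Pr(T>1)\le e\,T_y(\bM),\qquad \Pr\Big(\phi_s\le\frac{\lambda_s}{2e^2}\Big)\le2e\sum_{i\le s}\frac1{\lambda_i}.
\end{equation}
Since $T_y(\bM)\le1/24+(s-\ell)/y\le1/12$, the median of $T$ is at most $1$. Thus $\Pr(\sqrt T>1+u)\le e^{-4y^2u^2}$. As $y^2\ge q$, this gives $E(1+T)^{4q}\le C^q$. By (\ref{jac}) and Cauchy--Schwarz,
\begin{equation}\label{half}
J(\bH)\le(C(t-\ell)/t_k)^q\,\Pr(\phi_k\le y)^{1/2},
\end{equation}
which proves the first claim.

\emph{Step 3.} Let $\ell=k-1$, so that $s_ky=24q$. We may assume that $\delta(\bM)^2\ge1000s_ky$, since otherwise the second claim follows from the first.

If $j\ge k$ and $\lambda_j\ge y$, then $\sum_{i\le j}1/\lambda_i\le1/12$. Apply the second bound in (\ref{barrier}) to the $j\times t$ projection of $\bH$ onto the $j$ leading left singular vectors of $\bM$. By interlacing, $\phi_j\ge\lambda_j/(2e^2)$ with probability at least $1/2$, so $E\sqrt{\phi_j}\ge\sqrt{\lambda_j}/8$. Hence
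\[
(E\,\delta(\bH))^2\ge\sum_{j\ge k}\big(E\sqrt{\phi_j}\big)^2\ge(\delta(\bM)^2-s_ky)/64 .
\]
Since $\delta$ is $1$-Lipschitz, $\Pr(\phi_k\le y)\le\Pr(\delta(\bH)^2\le s_ky)\le e^{-\delta(\bM)^2/121}$. We substitute this into (\ref{half}).
\end{IEEEproof}

\subsection{Completion of the Proof}

By (\ref{tube}) and (\ref{c3}), for $0<\eta\le1$,
\begin{equation}\label{star}
F_k(x)\le C^q\,\eta^{2q}e^{s_kx/\eta^2}J\big(\bM/\sqrt{\Lambda_0+\eta^2}+\bG\big).
\end{equation}
Let $C_*\ge24(\Lambda_0+1)$ be large, and put $L=L(\lambda/C_*)$. Lemma \ref{up} applies to the right side of (\ref{star}) with $\ell=\min(L,k-1)$. For $x\le t_k$ we take $\eta^2=x/t_k$ and obtain
\[
F_k(x)\le\begin{cases}(C_1(t-L)x/t_k^2)^q,&k>L,\\ (C_1x/t_k)^q\,e^{-\delta(\bM)^2/C_1},&k\le L,\end{cases}
\]
where $C_1$ does not depend on $C_*$. This settles the case $k>L$, in which the bound is trivial for $x>t_k$. It also settles the case $k\le L$ with $x\le t_k/C_1$.

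Finally let $k\le L$ and $x>t_k/C_1$. If $\lambda_k\le C_*^2x$, then $\Phi_k(C_*x;\lambda/C_*)=1$. Otherwise let $k'$ be the last index with $\lambda_{k'}>C_*^2x$, and put $r=k'-k+1$. Let $\bH'$ be the $k'\times k'$ compression of $\bH$ to the leading singular vectors of $\bM$, so that $\phi_k(\bH')\le\phi_k$.

The condition that this compression has rank less than $k$ defines an algebraic set of codimension $r^2$, to which (\ref{c3}) applies. Hence (\ref{star}) also holds for $\bH'$, with $s_k,q$ replaced by $r,r^2$. Taking $\eta=1$ and using Lemma \ref{up},
\[
F_k(x)\le\exp\Big(Cr^2+rx-\frac1C\sum_{j=k}^{k'}\lambda_j\Big)\le\exp\Big(-\frac1{C_*}\sum_{j=k}^{k'}\lambda_j\Big)\le\Phi_k(C_*x;\lambda/C_*).
\]
The middle inequality holds for large $C_*$, because $r\le t_k\le C_1x$ and $rx\le C_*^{-2}\sum_{j=k}^{k'}\lambda_j$.

\section{Proof of Theorem \ref{t3}}\label{a3}

The upper bound is a case of Theorem \ref{t2}. We prove the lower bound.

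\subsection{Derivation for Uncorrelated Fading}

\begin{lemma}\label{ray}
If $\bH=\bG$, then $F_k(x)\ge\frac12\min\{1,tx/(Ct_k^2)\}^q$.
\end{lemma}
\begin{IEEEproof}
This is a rectangular form of the estimate in \cite{Szarek}. Scaling $\phi_k,\ldots,\phi_s$ by $\epsilon\le1$ multiplies the measure $f_0\,\dd\phi$ by at least $\epsilon^q$. Thus $F_k(\epsilon x)\ge\epsilon^qF_k(x)$, and it suffices to show that $F_k(Ct_k^2/t)\ge1/2$.

Let $D=\lceil512e^3\rceil$ and $p=Dt_k$. If $p>t/2$, we use the standard bound $\Pr(\phi_1\le Ct)\ge1/2$. Otherwise let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of the Gram matrix $\bW'$ of the first $t-p$ rows. By interlacing, $\phi_k\le\mu_{s_k}$.

The reciprocal of each diagonal entry of $\bW'^{-1}$ has mean $p+1$. By Markov's inequality and the harmonic mean inequality, $\sum_r1/\mu_r\ge t/(16p)$ with probability at least $3/4$.

Theorem \ref{t1} gives $E[1/\mu_r]\le2e^3t/(p+r)^2$. The terms with $r<s_k$ or $r>Dp$ therefore have total mean at most $4e^3t/(Dp)$, and total at most $t/(32p)$ with probability at least $3/4$. When both events occur, $Dp/\mu_{s_k}\ge t/(32p)$, as required.
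\end{IEEEproof}

\begin{lemma}\label{low}
If $\bH=\bM+\bG$, then
\begin{equation}\label{la}
F_k(x)\ge\tfrac12\min\{1,x/(Ct_k)\}^q\,e^{-\delta(\bM)^2}.
\end{equation}
If also $w=t-L(500\lambda)\ge2t_k$, then
\begin{equation}\label{lb}
F_k(x)\ge\tfrac14\min\{1,wx/(Ct_k^2)\}^q .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Lemmas \ref{mix} and \ref{ray}, with (\ref{noletter}), give (\ref{la}). For (\ref{lb}), put $r=w-d\ge1$ and $\ell=\lfloor s-r/2\rfloor$. Then $t-\ell\ge w/2\ge t_k$, so by the same lemmas it suffices to show that $\Pr(N_\downarrow\le\ell)\ge1/2$.

List the letters in the order $s,s-1,\ldots,1$. Cut the list into consecutive blocks ending at the positions $2^jr\le s$, $j\ge0$. Block $j$ has size $n_j\ge\max(r,2^{j-1}r)$, and we denote its largest rate by $\varrho_j$. We may assume $\varrho_0>0$, since otherwise $r$ letters never arrive. By the definition of $L$,
\[
500<\sum_{i\le s-r+1}1/\lambda_i\le2\sum_jn_j/\varrho_j .
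\]
The numbers $u_j=n_j/(16e^2\varrho_j)$ therefore have sum greater than $2$.

Pass through the blocks in order. Let $\tau_j$ be the least additional time needed to see a decreasing subsequence of $p_j=\lceil n_j/2\rceil$ letters from block $j$. By the strong Markov property and a first moment bound,
\[
\Pr(\tau_j\le u_j)\le\binom{n_j}{p_j}\frac{(\varrho_ju_j)^{p_j}}{p_j!}\le\Big(\frac{4e^2\varrho_ju_j}{n_j}\Big)^{p_j}\le\frac14 .
\]
Markov's inequality for $\sum_ju_j1\{\tau_j\le u_j\}$ shows that $\sum_j\tau_j>1$ with probability at least $1/2$. A decreasing subsequence which omits at most $r/2$ letters uses at least half of each block, and so needs time at least $\sum_j\tau_j$. On this event, $N_\downarrow\le\ell$.
\end{IEEEproof}

\subsection{Derivation for Correlated Fading}

Replacing $\bH$ by $\sqrt2\,\bH$ and $\kappa$ by $2\kappa$, we may assume that $\bX=\bX'+\bG$, where both $\bX$ and $\bX'$ satisfy (\ref{rice}).

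\emph{Step 1.} We show that, under (\ref{rice}) and with $C_2=4e^{3\kappa}$,
\begin{equation}\label{rank}
{\rm rank}\,\bM<k\quad\Longrightarrow\quad\Pr(\phi_k\le C_2t_k)\ge3/4 .
\end{equation}
By approximation, take the rank to be $k-1$. Run a Brownian motion with covariance $\bR$ from $\bM$, and let $\Delta_{\bR}$ be its generator. The path almost surely avoids the set $\{\phi_{k-1}=\phi_k\}$, which has real codimension at least $3$. Off this set, $Q=\sum_{j\ge k}(z-\phi_j)^{-1}$ is smooth wherever $\phi_k<z$.

Fix such a point. In its singular vector bases, partition nearby matrices $\bA$ with a leading block of size $k-1$, and let $\bY=\bA_{22}-\bA_{21}\bA_{11}^{-1}\bA_{12}$. Since $\bA-{\rm diag}(0,\bY)$ has rank $k-1$, we have
\[
Q(\bA)\le\tr(z\bI-\bY\bY^\dagger)^{-1},
\]
with equality at the fixed point. The right side is convex in $\bY$. The map $\bA\mapsto\bY$ is holomorphic, and its differential at the fixed point is the projection onto $\bA_{22}$. Comparing Hessians and using (\ref{burgers}) for $\bY$ gives
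\[
\Delta_{\bR}Q\le\kappa(2zQ+d)\,Q_2,\qquad Q_2=\sum_{j\ge k}(z-\phi_j)^{-2}.
\]
Take $z=4t_ke^{3\kappa\tau}$. The drift of $Q$ is then at most $\kappa(2zQ+d-3z)Q_2$, which is nonpositive while $Q\le1$. Initially $Q\le1/4$, so $Q$ reaches $1$ with probability at most $1/4$. This proves (\ref{rank}).

\emph{Step 2.} We show that, for all $\bM$ and $x$,
\begin{equation}\label{LI}
F_k(x)\ge\tfrac14\min\{1,x/(C_3t_k)\}^q\exp\Big(-\sum_{j\ge k}(C_3\lambda_j-x/C_3)_+\Big).
\end{equation}
Suppose first that $x<4C_2t_k$. Apply (\ref{rank}) to $\bX'$ and the point of $\cV$ nearest to $\bM$. With probability at least $3/4$, we have $\delta(\bM+\bX')\le\delta(\bM)+\sqrt{C_2q}$. Now apply (\ref{la}) conditionally on $\bX'$. In this range of $x$, factors $e^{-Cq}$ and $e^{-s_kx}$ can be absorbed into $(x/(C_3t_k))^q$, which gives (\ref{LI}).

Suppose next that $x\ge4C_2t_k$. Form $\bM_1$ from $\bM$ by replacing $\lambda_j$ with $\min(\lambda_j,x/4)$ for $j\ge k$. By (\ref{rank}) and Weyl's inequality, $\Pr(\phi_k(\bM_1+\bX)\le x)\ge3/4$. The likelihood ratio between the two means has second moment at most $\exp(2\|\bM-\bM_1\|_F^2)$. Cauchy--Schwarz now gives $F_k(x)\ge\frac9{16}\exp(-2\sum_{j\ge k}(\lambda_j-x/4)_+)$.

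\emph{Step 3.} Let $w=t-L(1500\lambda)$. We show that there is $\epsilon>0$, depending only on $\kappa$, such that
\begin{equation}\label{LII}
\epsilon w\ge2t_k\quad\Longrightarrow\quad F_k(x)\ge\tfrac18\min\{1,wx/(Ct_k^2)\}^q .
\end{equation}
Put $\bA=\bM+\bX'$ and $\omega_D=t-L(D\phi_1(\bA),\ldots,D\phi_s(\bA))$. By (\ref{lb}), applied conditionally on $\bA$, it suffices to prove that $\Pr(\omega_{500}\ge\epsilon w)\ge1/2$.

Let $\eta^2=1/(24\cdot8000)$ and $\sigma^2=(1/e+\eta^2)^{-1}\in[1,e]$. We use, in order, Lemma \ref{up} for the mean $\bA/\eta$, then (\ref{c2}) in the eigenbasis of the covariance of $\bX'$, and then (\ref{lb}) as $x\to0$. This gives
\begin{align}
E\big(C\max\{\omega_{8000},t_k\}/t_k\big)^q&\ge\eta^{2q}J(\bM+\bX'+\eta\bG)\nonumber\\
&\ge C^{-q}J(\sigma\bM+\bG)\ge\big(w/(Ct_k)\big)^q .\label{mom}
\end{align}

Suppose that $\Pr(\omega_{500}<\epsilon w)>1/2$. Let $v\ge32\epsilon w$, so that $v\ge2d$, and put $y=v/16000$. If $\omega_{500}<\epsilon w$, then $T_y(\bA)\le500+\epsilon w/y\le1000$. The median of $T_y(\bA)$ is therefore at most $1000$.

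On the other hand, $\omega_{8000}\ge v$ implies $T_y(\bA)\ge4000$. To see this, let $j=t-\omega_{8000}+1\le s$. If $\phi_j(\bA)\ge y$, then $T_y(\bA)\ge\frac12\sum_{i\le j}1/\phi_i(\bA)>4000$. Otherwise $T_y(\bA)\ge(v-d)/(2y)\ge4000$.

Concentration of $\sqrt{T_y}$ now gives $\Pr(\omega_{8000}\ge v)\le e^{-v^2/C}$ for all $v\ge32\epsilon w$. Since $\sqrt q\le t_k\le\epsilon w$, we obtain $E\max\{\omega_{8000},t_k\}^q\le(C\epsilon w)^q$, with $C$ independent of $\epsilon$. For small $\epsilon$ this contradicts (\ref{mom}), which proves (\ref{LII}).

\emph{Step 4.} Let $C_*\ge3000$ be large. If $k\le L(C_*\lambda)$, the theorem follows from (\ref{LI}). Let $k>L(C_*\lambda)$, and note that $t-L(C_*\lambda)\le w$. If $\epsilon w\ge2t_k$, the theorem follows from (\ref{LII}).

In the remaining case, $w<2t_k/\epsilon$. The terms $1/\lambda_i$ with $L(1500\lambda)<i\le k$ have sum greater than $1500$. There are at most $w$ of them, and each is at most $1/\lambda_k$. Hence $\lambda_k\le w\le Ct_k$. The exponential factor in (\ref{LI}) is then at least $e^{-Cq}$, and it equals $1$ for $x\ge Ct_k$. Therefore
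\[
F_k(x)\ge\tfrac14\min\{1,x/(Ct_k)\}^q\ge\tfrac14\min\{1,wx/(C_*t_k^2)\}^q
\]
for large $C_*$, which completes the proof.

\section{Proof of Theorem \ref{t4}}\label{a4}

The expansion is Lemma \ref{first}. By (\ref{lin}), (\ref{c1}) and scaling,
\[
J(\bH)\le\left(\frac{\ln\Lambda}{\ln\Lambda-\ln(e^2\kappa)}\right)^qJ_{\bB^{-1}(\cV-\bM/\sqrt\Lambda)}(\bG)\ \longrightarrow\ J_{\bB^{-1}\cV}(\bG)\quad\text{as }\Lambda\to\infty .
\]
In any ball about the origin, the volume of an algebraic cone is its degree times the volume of a linear subspace of the same dimension \cite[Ch.~III]{Demailly}. Since the degree is a linear invariant, $J_{\bB^{-1}\cV}(\bG)=\deg\cV=J(\bG)$. The product in (\ref{deg}) is the classical formula for this degree \cite[Example 19.10]{Harris}.

The upper bound in (\ref{Ups}) follows by letting $x\to0$ in Theorem \ref{t2} and using (\ref{bk}). For the lower bound, (\ref{lin}) and (\ref{c2}) give $J(\bH)\ge C^{-q}J(\sqrt e\,\bM+\bB\bG)$. We apply Theorem \ref{t3} to this correlated Ricean channel and let $x\to0$.

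\end{document}
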